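\documentclass[preprintnumbers,onecolumn,amsmath,amssymb]{revtex4}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\bea}{\begin{eqnarray}}
\newcommand{\eea}{\end{eqnarray}}
\newcommand{\mg}{m_{\tilde g}}
\newcommand{\sd}{\mathrm{sd}}

\begin{document}

\title{A sharp lower bound on $\tau\to\mu\gamma$ from CP violation
in $B_s$ mixing in SUSY SU(5)}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that in supersymmetric (SUSY) SU(5) a new CP phase in $B_s$ mixing
implies a minimum rate of lepton flavour violation which does not depend on the
scale of the superpartner masses. We use the one-loop gluino box and the
$\tan\beta$ enhanced dipole amplitude, with an arbitrary three-generation soft
mass matrix for the ${\bf\bar 5}$ and no mass insertion expansion. The result is
$Br(\tau\to\mu\gamma)+0.18\,Br(\mu\to e\gamma)\geq
B_0(\tan\beta/10)^2F^2\rho_s^2\sin^2\phi_s^{NP}/(1+\zeta)^2$, with
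$B_0\simeq 8\times10^{-8}$ and $\rho_s=\Delta M_s/\Delta M_s^{SM}$.
The explicit factor $F$ is close to one for comparable wino and higgsino masses,
and $\zeta$ accounts for left-handed squark mixing. For $\zeta=0$ and
$|\mu|\lesssim1.7M_2$ the coefficient is the best possible. The same inequality
limits the $B_s$ contribution to the like-sign dimuon asymmetry.
\\[2mm]
PACS: 12.10.-g; 12.60.Jv; 13.35.Dx; 14.40.Nd
\end{abstract}

\maketitle

\section{Introduction}

CP violation in $B_s$ mixing is very small in the Standard Model (SM), which
makes it a sensitive probe of new physics (NP). Large effects were once
suggested by the Tevatron, in particular by the like-sign dimuon asymmetry
\cite{D0}. The world average of the phase measured in $b\to c\bar cs$ decays is
now $-0.052\pm0.013$ \cite{LHCb}, against about $-0.037$ in the SM, so that a NP
phase of a few times $10^{-2}$ remains possible. Lepton flavour violation (LFV)
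in radiative decays is limited at $90\%$ C.L. by \cite{Belle,MEG},
\be
Br(\tau\to\mu\gamma)<4.2\times10^{-8},\qquad
Br(\mu\to e\gamma)<1.5\times10^{-13}.
\label{limits}
\ee

SUSY SU(5) connects these two sectors, because right-handed down squarks and
left-handed sleptons share a soft mass matrix \cite{Moroi,Ciuchini}. Parry and
Zhang \cite{ParryZhang}, and Parry \cite{Parry} after the dimuon measurement,
used this to turn the Tevatron phase into an approximate lower bound, which in
\cite{Parry} reads,
\be
Br(\tau\to\mu\gamma)\gtrsim2\times10^{-9}\left(\frac{\tan\beta}{10}\right)^2 .
\label{old}
\ee
It was read off from sample points, using the mass insertion approximation (MIA)
and a one-scale estimate of the decay rate. More complete numerical studies are
due to Dutta, Mimura and Santoso \cite{DM,DMS}, Hisano and Shimizu \cite{HS},
and Ko, Park and Yamaguchi \cite{KPY} (see also \cite{Jager}). They show that
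the correlation depends strongly on the spectrum, and that it weakens for heavy
scalars or a large higgsino mass $\mu$. Hierarchical sfermions alter the ratio
of $\Delta F=2$ to $\Delta F=1$ effects as well \cite{GNR}, and with three
generations a double insertion can cancel a single one in $\tau\to\mu\gamma$.
To our knowledge it has not been determined how far these effects can suppress
LFV at a given mixing amplitude.

In this work we answer this question analytically. After fixing our notation for
$B_s$ mixing, we write the box and dipole amplitudes as functions of the full
soft mass matrix. We then prove an inequality between them which holds uniformly
in the scalar masses, mixing angles and phases, and we identify the spectra
which saturate it. Finally we compare it with eq.~(\ref{old}) and with present
data.

\section{New Physics in $B_s$ mixing and $a^s_{sl}$}

In the notation of \cite{Parry} the mixing amplitude is,
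\be
\frac{M^s_{12}}{M^{s,SM}_{12}}=1+R_s=\rho_s\,e^{i\phi_s^{NP}},
\qquad {\rm Im}\,R_s=\rho_s\sin\phi_s^{NP}.
\label{Rs}
\ee
If $\Gamma_{12}^s$ keeps its SM value, the $B_s$ semileptonic asymmetry which
enters the dimuon asymmetry is \cite{MEN},
\be
a^s_{sl}=\frac{\cos\phi_s^{NP}}{\rho_s}\,a_{sl}^{s,SM}+\delta a^s_{sl},\qquad
\delta a^s_{sl}=\frac{\Delta\Gamma_s^{SM}}{\Delta M_s^{SM}}\,
\frac{{\rm Im}\,R_s}{\rho_s^2}\simeq5.3\times10^{-3}\,{\rm Im}\,R_s .
\label{asl}
\ee
Here $a_{sl}^{s,SM}=2.2\times10^{-5}$, and we have used the central values
$\Delta\Gamma_s^{SM}=0.091\,{\rm ps}^{-1}$, $\Delta M_s^{SM}=18.23\,{\rm ps}^{-1}$
and $\Delta M_s=17.765\,{\rm ps}^{-1}$ collected in \cite{MEN}. A bound on
${\rm Im}\,R_s$ therefore controls both the phase and the asymmetry.

\section{$B_s$ mixing and LFV in SUSY SU(5)}

We take the GUT scale soft mass matrix $m_5^2$ to be an arbitrary Hermitian
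matrix and $m_{10}^2$ to be flavour universal. The gaugino masses are real and
positive, while $\mu$ is a free complex parameter. Keeping only the top Yukawa
coupling in the running, we have at the SUSY scale,
\be
m^2_{\tilde D}=(m^2_{\tilde L})^T+c\,{\bf 1},\qquad
m^2_{\tilde E}=m_E^2\,{\bf 1},\qquad
(m^2_{\tilde Q})_{ij}=q_1\delta_{ij}+(q_3-q_1)V_{ti}^*V_{tj},
\label{GUT}
\ee
in the mass basis of the down quarks and charged leptons. The shift $c$ is
generated by gaugino loops. As in \cite{Parry}, gluino boxes without left-right
insertions are taken to be the only source of a new phase in $M_{12}^s$. In
particular we omit double Higgs penguins, which matter for large $\tan\beta$ and
light extra Higgs bosons \cite{penguin}. The LFV amplitudes are evaluated at one
loop and at leading order in $\tan\beta$ and $M_Z/M_{SUSY}$. The inequalities
below involve no further approximation.

The boxes depend on the squark masses through the flavour changing propagators
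at Euclidean momentum squared $t$,
\be
S_R(t)=\left[(t+m^2_{\tilde D})^{-1}\right]_{23},\qquad
S_L(t)=\lambda_t\left(\frac1{t+q_3}-\frac1{t+q_1}\right),\qquad
\lambda_t=V_{ts}^*V_{tb}.
\ee
In the operator basis of \cite{GGMS}, the Wilson coefficients which contain
$S_R$ are,
\bea
\tilde C_1&=&\frac{\alpha_s^2}{36}\int_0^\infty\!dt\,
\frac{t\,(11t-4\mg^2)}{(t+\mg^2)^2}\,S_R^2,
\label{C1}\\
C_4&=&-\frac{\alpha_s^2}{3}\int_0^\infty\!dt\,
\frac{t\,(7\mg^2+t)}{(t+\mg^2)^2}\,S_LS_R,\qquad
C_5=-\frac{\alpha_s^2}{9}\int_0^\infty\!dt\,
\frac{t\,(\mg^2-5t)}{(t+\mg^2)^2}\,S_LS_R .
\label{C45}
\eea
Expanding each propagator to first order,
$S\to-\delta\,m^2_{\tilde d}/(t+m^2_{\tilde d})^2$, returns the MIA result in
eq.~(4) of \cite{GGMS}. These coefficients contribute to $R_s$ the amount,
\be
R_s^R=\frac{\tilde C_1+k_4C_4+k_5C_5}{C_{SM}},
\ee
where $C_{SM}\propto\lambda_t^2$ is the SM coefficient of $Q_1$ and
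$k_i=\langle Q_i\rangle/\langle Q_1\rangle>0$, all evolved to the SUSY scale.
The remaining box is proportional to $S_L^2$ and has the SM phase. Hence
${\rm Im}\,R_s={\rm Im}\,R_s^R$.

The dipole amplitudes are the matrix elements of a single real function $G$ of
the slepton mass matrix \cite{HMTY,FET},
\be
Br(\ell_i\to\ell_j\gamma)=b_i\,\frac{48\pi^3\alpha}{G_F^2}
\left|G(m^2_{\tilde L})_{ji}\right|^2,\qquad
b_\mu=1,\quad b_\tau=Br(\tau\to e\nu\bar\nu)=0.178 .
\label{BR}
\ee
Here $2m_\mu^2G(x)$ is the contribution to $(g-2)_\mu/2$ of the four diagrams
which contain a left-handed slepton of mass squared $x$, with the overall phase
of $\mu$ removed. Writing eqs.~(6a--d) of \cite{Cho} with a Feynman parameter
gives,
\be
G(x)=\frac{|\mu|\tan\beta}{8\pi}
\Big[\alpha_2M_2\,W(x)+\alpha_YM_1\big(N_1(x)+2N_2(x)\big)\Big],
\label{G}
\ee
where, with $\bar u=1-u$,
\bea
W(x)&=&\int_0^1\!\frac{u^2(3u-1)\,du}{(\bar ux+uM_2^2)(\bar ux+u|\mu|^2)},\qquad
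N_1(x)=\int_0^1\!\frac{u^2\bar u\,du}{(\bar ux+uM_1^2)(\bar ux+u|\mu|^2)},
\nonumber\\
N_2(x)&=&\int_0^1\!\frac{u^2\bar u\,du}{(\bar uM_1^2+ux)(\bar uM_1^2+um_E^2)} .
\eea

The only conditions which we impose on the spectrum are,
\be
\Lambda\equiv\min\left\{\frac{3c}{7},\,\frac{26\,\mg^2}{99}\right\}>M_2^2\geq2M_1^2,
\qquad x_i\geq\frac{M_2^2}{2},
\label{hyp}
\ee
where $x_i$ are the eigenvalues of $m^2_{\tilde L}$. They are met in the usual
case of unified gaugino masses and $m_5^2\geq0$. Indeed, one-loop running
without a hypercharge $D$-term gives,
\be
c=\tfrac89(\mg^2-M_{1/2}^2)-\tfrac32(M_{1/2}^2-M_2^2)
-\tfrac5{198}(M_{1/2}^2-M_1^2).
\ee
For the typical TeV scale values $(M_1,M_2,\mg)=(0.45,0.82,2.2)M_{1/2}$ we get
$c=2.9M_{1/2}^2$ and $\Lambda=1.85M_2^2$, while gaugino loops alone contribute
$0.78M_2^2$ to each $x_i$.

\section{The slepton mass dependence of the dipole amplitude}

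LFV can be hidden if $G$ takes nearly the same value at two different slepton
masses. That the wino and bino diagrams interfere constructively for left-handed
insertions was observed in \cite{MS}. We need a quantitative statement, namely a
lower bound on $-G'(x)$ which becomes exact at large $x$.

Let $\mu_c>M_2$ be the solution of
$(\mu_c^2-M_2^2)/\ln(\mu_c^2/M_2^2)=\Lambda$, and put $\bar\mu=\min\{|\mu|,\mu_c\}$.
For the gaugino masses above $\mu_c=1.75M_2$. We define,
\be
\kappa=\frac{\alpha_2\tan\beta}{4\pi}F,\qquad
F=\frac{M_2|\mu|}{|\mu|^2-M_2^2}\ln\frac{\bar\mu^2}{M_2^2}
+\frac{\alpha_Y}{\alpha_2}M_1|\mu|\,\omega,\qquad
\omega=\int_0^1\!\frac{u\bar u\,du}{\bar uM_1^2+um_E^2}.
\label{F}
\ee
In this section we show that for all $x\geq M_2^2/2$ and all $0<\eta\leq1/2$,
\be
-G'(x)\geq\frac{\kappa}{K^2},\qquad K=(1+\eta)x+A\Lambda,\qquad
A=7\eta+\frac72\ln\frac1{2\eta}.
\label{slope}
\ee
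The constant $A$ comes from the tangent of slope $\eta$ to a concave function,
\be
a(z)\equiv\frac72\left[1+\ln\left(1+\frac z7\right)\right]\leq\eta z+A
\qquad(z\geq0).
\label{tangent}
\ee
In particular $A\geq7/2$. Since $N_1$ is manifestly decreasing, we need only
consider $W$ and $N_2$.

The integrand of $W$ changes sign, because the chargino and neutralino loops
compete. Combining its two denominators we have,
\be
-W'(x)=\frac{2}{|\mu|^2-M_2^2}\int_{M_2^2}^{|\mu|^2}\frac{dm^2}{m^6}\,
f\!\left(\frac{x}{m^2}\right)
=\frac{2}{x^2\left||\mu|^2-M_2^2\right|}\int_{z_1}^{z_2}\!zf(z)\,dz ,
\label{Wp}
\ee
where $z_1<z_2$ are the two numbers $x/M_2^2$ and $x/|\mu|^2$, so that
$z_2\geq1/2$. The case $|\mu|=M_2$ follows by continuity. The loop function is,
\be
f(z)=\int_0^1\frac{u^2\bar u(3u-1)\,du}{(\bar uz+u)^3}
=\frac{z^3+12z^2-9z-4-P\ln z}{(z-1)^5},\qquad P=7z^2+10z+1 .
\ee
By differentiation it satisfies ${\cal D}f=7-1/z$, where,
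\be
{\cal D}h\equiv\frac{P^2}{(z-1)^4}\frac{d}{dz}\left[\frac{(z-1)^5h}{P}\right]
=(z-1)Ph'+(21z^2+54z+15)h .
\label{D}
\ee

We first compare $f$ with $\ell^{-2}$, where $\ell=z+a(z)$. Using
$a'=7/(2z+14)$ we find,
\be
\ell^3\,{\cal D}(f-\ell^{-2})=
z\left[21a^2-57a-355+\frac{2192}{z+7}\right]
+\left[\Big(7-\frac1z\Big)a^3-3a^2-15a-3\right].
\ee
The second bracket is positive for $z\geq1/2$, as $a\geq7/2$. In terms of
$v=\ln(1+z/7)\geq0$ the first bracket is,
\be
-\frac{1189}{4}+315v+\frac{1029}{4}v^2+\frac{2192}{7}e^{-v}
\geq-298+315v+313(1-v)>0 .
\ee
Thus $(z-1)^5(f-\ell^{-2})/P$ is increasing for $z\geq1/2$. It vanishes at
$z=1$, so it has the sign of $z-1$, and,
\be
f(z)\geq\ell(z)^{-2}\qquad(z\geq1/2).
\label{large}
\ee

Below $z=1/2$ the function $f$ eventually turns negative, but an integrated
version of eq.~(\ref{large}) survives. The function
${\cal D}(f-\frac4{49})=7-\frac1z-\frac4{49}(21z^2+54z+15)$ is concave, negative
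near $z=0$ and positive at $z=1/2$. By eq.~(\ref{D}),
$(1-z)^5(f-\frac4{49})/P$ therefore first rises and then falls on $(0,1/2]$.
It is positive at the end point, since $f(1/2)=172-248\ln2>0.099>4/49$.
So $f-\frac4{49}$ changes sign at most once, from negative to positive. It
follows that $I(z_1)=\int_{z_1}^{1/2}z(f-\frac4{49})dz$ takes its minimum on
$[0,1/2]$ at an end point. We have $I(1/2)=0$ and, integrating over $z$ first,
\be
I(0)=\frac12\int_0^1\frac{u\bar u(3u-1)}{(1+u)^2}\,du-\frac1{98}
=\frac{25}4-9\ln2-\frac1{98}>0.001 .
\ee
Hence $I\geq0$. Together with $\ell^{-2}\leq4/49$ and eq.~(\ref{large}), this
shows that replacing $f$ by $\ell^{-2}$ in eq.~(\ref{Wp}) gives a lower bound.

The integrand is now positive, so we may restrict $m^2$ to lie between $M_2^2$
and $\bar\mu^2$. Using eq.~(\ref{tangent}),
\be
-W'(x)\geq\frac{2}{|\mu|^2-M_2^2}\int_{M_2^2}^{\bar\mu^2}
\frac{dm^2}{m^2\,[(1+\eta)x+Am^2]^2}
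\geq\frac{2\ln(\bar\mu^2/M_2^2)}{|\mu|^2-M_2^2}\,\frac1{K^2}.
\label{Wbound}
\ee
The last step is Jensen's inequality for the normalised measure $dm^2/m^2$, under
which the mean of $m^2$ is at most $\Lambda$ by the definition of $\bar\mu$.

For the pure bino diagram we have,
\be
-N_2'(x)=\int_0^1\frac{u}{\bar uM_1^2+um_E^2}\,
\frac{\bar u\,du}{(x+M_1^2\bar u/u)^2}
\geq\omega\int_0^1\frac{2\bar u\,du}{(x+M_1^2\bar u/u)^2}.
\ee
This is Chebyshev's integral inequality for two increasing functions of $u$ and
the probability measure $2\bar u\,du$. The region $u>\eta/(1+\eta)$ has measure
$(1+\eta)^{-2}$, and on it the mean of $\bar u/u$ is at most $2\ln(1+1/\eta)$.
Keeping only this region and applying Jensen's inequality,
\be
-N_2'(x)\geq\frac{\omega}{[(1+\eta)x+2M_1^2(1+\eta)\ln(1+1/\eta)]^2}
\geq\frac{\omega}{K^2}.
\label{Nbound}
\ee
Here we have used $2M_1^2\leq\Lambda$ and
$(1+\eta)\ln(1+1/\eta)\leq\frac32\ln3+\frac32\ln\frac1{2\eta}
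\leq\frac12A+\frac37A$. Inserting eqs.~(\ref{Wbound}) and (\ref{Nbound}) into
eq.~(\ref{G}) proves eq.~(\ref{slope}).

\section{The lower bound on $\tau\to\mu\gamma$}

Choose a lepton flavour $n=2$ or $n=3$, and give the eigenvalue $x_i$ the
probability $p_i=|U_{ni}|^2$, where the columns of $U$ are the eigenvectors of
$m^2_{\tilde L}$. For any real function $h$ the off-diagonal elements in row $n$
add up to a variance,
\be
\sum_{j\neq n}\left|h(m^2_{\tilde L})_{nj}\right|^2
=\sum_{i<j}p_ip_j\,[h(x_i)-h(x_j)]^2\equiv\sd(h)^2 .
\label{var}
\ee
In particular $|h(m^2_{\tilde L})_{23}|\leq\sd(h)$. For $h=G$ the left-hand side
is measurable. We take the value of $n$ for which it is smaller, and write
$\sigma=\sd(G)/\kappa$. Then,
\be
{\cal B}\equiv Br(\tau\to\mu\gamma)
+\min\{b_\tau Br(\mu\to e\gamma),\,Br(\tau\to e\gamma)\}
=b_\tau\frac{48\pi^3\alpha}{G_F^2}\,\kappa^2\sigma^2 .
\label{B}
\ee
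By eq.~(\ref{limits}), ${\cal B}$ differs from $Br(\tau\to\mu\gamma)$ by less
than $3\times10^{-14}$. Cancellations between generations are thus dealt with at
no practical cost.

We shall use the following inequality, which is a scalar analogue of Ando's
inequality for operator monotone functions \cite{Ando}. If $Y\geq0$,
$\sd(Y)\leq s$ and $d\geq0$, then,
\be
\sd\left(\frac{Y}{1+dY}\right)\leq\frac{s}{1+2ds}.
\label{concave}
\ee
For $d=0$ there is nothing to prove. For $d>0$ let $\psi(y)=y/(1+dy)$, so that
$\psi(y)=\int_0^\infty\min(y,w)\,|\psi''(w)|\,dw$. The standard deviation of
$\min(Y,w)$ is at most $s$, since truncation reduces all differences. It is also
at most $w/2$, since the values lie in $[0,w]$. The triangle inequality then
gives $\sd(\psi(Y))\leq\frac12\int_0^\infty\min(2s,w)|\psi''(w)|dw=\psi(2s)/2$,
as claimed.

We can now bound the squark propagator at each momentum. In units where
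$\Lambda=1$, choose $\eta=1/(t+2)$ in eq.~(\ref{slope}) and let
$Y(x)=(1+\eta)/K$. Then $|Y'|\leq-(1+\eta)^2G'/\kappa$, and eq.~(\ref{var})
gives $\sd(Y)\leq(1+\eta)^2\sigma$. Furthermore,
\be
g(x)\equiv\frac1{t+\frac73+x}=\frac{Y}{1+dY},\qquad d=\frac{T_0}{1+\eta},\qquad
T_0=(1+\eta)\Big(t+\frac73\Big)-A
=\frac1\eta+\frac43-\frac{20}3\eta+\frac72\ln2\eta .
\ee
At $t=0$ we have $T_0=0$, and $dT_0/dt=1-\frac72\eta+\frac{20}3\eta^2$ lies
between $0$ and $1$. Therefore $0\leq T_0\leq t$, and eq.~(\ref{concave})
applies. Since $c\geq7/3$, the differences of $1/(t+c+x_i)$ are no larger than
those of $g(x_i)$, so that $|S_R|\leq\sd(g)$. We conclude that,
\be
|S_R(t)|\leq\frac{(1+\eta)^2\sigma}{1+2\sigma T(t)},\qquad T=(1+\eta)T_0 .
\label{prop}
\ee

It remains to perform the box integrals. We have
$|(11t-4\mg^2)(11t+26\mg^2)|=|121t^2+242t\mg^2-104\mg^4|\leq121(t+\mg^2)^2$, and
$26\mg^2/11\geq9$ by eq.~(\ref{hyp}). The weight in eq.~(\ref{C1}) thus obeys,
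\be
\frac{t\,|11t-4\mg^2|}{11(t+\mg^2)^2}\leq\frac{t}{t+9}=\frac{1-2\eta}{1+7\eta}.
\ee
From $T_0\leq t$ and $d\eta/dt=-\eta^2$ we also have
$dT/dt\geq1-\frac72\eta+\frac{31}6\eta^2+\frac{20}3\eta^3$, which leads to,
\be
(1+7\eta)\frac{dT}{dt}-(1+\eta)^4(1-2\eta)\geq
\frac\eta6\left(9-104\eta+305\eta^2+322\eta^3+12\eta^4\right)>0 .
\ee
The last inequality holds because $104^2<4\cdot9\cdot305$. The suppression of
the box by the gluino mass therefore compensates the factor $(1+\eta)^2$ in
eq.~(\ref{prop}) at every momentum, and,
\be
|\tilde C_1|\leq\frac{11\alpha_s^2}{36}\int_0^\infty
\frac{\sigma^2\,dT}{(1+2\sigma T)^2}=\frac{11\alpha_s^2}{72}\,\sigma .
\label{C1bound}
\ee
Although $\tilde C_1$ is quadratic in the flavour changing propagator, this bound
is linear in the dipole amplitude. This is why no mass scale appears in it.

In eq.~(\ref{C45}) we use $|S_R|\leq(1+\eta)^2\sigma$ to obtain
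$|k_4C_4+k_5C_5|\leq\frac{11}{72}\alpha_s^2\sigma\,\zeta$. With units restored,
\be
\zeta=\frac8{11}\int_0^\infty\!dt\,\frac{t\,|k\,\mg^2+k't|}{(t+\mg^2)^2}
\left(\frac{t+3\Lambda}{t+2\Lambda}\right)^2|S_L(t)|,\qquad
k=21k_4+k_5,\quad k'=3k_4-5k_5 .
\label{zeta}
\ee
This quantity also has a scale independent bound. Write
$S_L=\lambda_t\int_{q_3}^{q_1}d\ln q\;q/(t+q)^2$, note that $q\,dt/(t+q)^2$ is a
probability measure, and put $y=t/\mg^2$. The average of $y/(1+y)^2$ is at most
$1/6$, by the Cauchy--Schwarz inequality in the variable $\ln t$. From
$\eta\leq1/(2+3.8y)$ and $(1+y)^2(2+3.8y)\geq15y$ we get
$(2\eta+\eta^2)y/(1+y)^2\leq1/6$. Finally $(1+\eta)y\leq1+y$. Altogether,
\be
\zeta\leq\frac8{11}|\lambda_t|\left(\frac k3+|k'|\right)
\left|\ln\frac{q_1}{q_3}\right| .
\label{zetabound}
\ee

Combining eqs.~(\ref{B}), (\ref{C1bound}) and (\ref{zeta}) we arrive at our main
result. For every spectrum which satisfies eqs.~(\ref{GUT}) and (\ref{hyp}),
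\be
\boxed{\;{\cal B}\geq b_\tau\frac{48\pi^3\alpha}{G_F^2}
\left(\frac{18\,\alpha_2\,|C_{SM}|\tan\beta}{11\pi\,\alpha_s^2}\right)^2
\frac{F^2\,|R_s^R|^2}{(1+\zeta)^2},\qquad
|R_s^R|\geq\rho_s|\sin\phi_s^{NP}| .\;}
\label{main}
\ee

For $\zeta=0$ and $|\mu|\leq\mu_c$ the coefficient in eq.~(\ref{main}) cannot be
increased, whatever the values of the gaugino masses, $\mu$ and $m_E$ in this
range. To see this, let $m^2_{\tilde L}$ have the eigenvalue $x$ along
$(0,1,e^{i\theta})/\sqrt2$ and the eigenvalue $rx$, with $r>1$, in the two
orthogonal directions. Then $\mu\to e\gamma$ and $\tau\to e\gamma$ vanish, and
$|h(m^2_{\tilde L})_{23}|=|h(x)-h(rx)|/2$ for every $h$. Now let $x\to\infty$.
The substitution $w=x\bar u/u$ and dominated convergence give,
\be
xW(x)\to\int_0^\infty\frac{2\,dw}{(w+M_2^2)(w+|\mu|^2)}
=\frac{2\ln(|\mu|^2/M_2^2)}{|\mu|^2-M_2^2},\qquad xN_1(x)\to0 .
\ee
Also $xN_2(x)\to\omega$, so that $xG(x)\to\kappa$ and $x\sigma\to(1-1/r)/2$.
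Rescaling $t$ by $x$ in eq.~(\ref{C1}) gives
$x|\tilde C_1|\to\frac{11}{144}\alpha_s^2\,[1+1/r-2\ln r/(r-1)]$. Hence,
\be
\frac{72\,|\tilde C_1|}{11\alpha_s^2\,\sigma}\to\frac{r^2-1-2r\ln r}{(r-1)^2},
\label{sat}
\ee
which tends to one at large $r$. The phase $\theta$ can be chosen to make $R_s^R$
imaginary, so both inequalities in eq.~(\ref{main}) are saturated in this limit.
The extremal spectrum has a single maximally mixed $\tilde s_R$--$\tilde b_R$
state, which is heavier than the gauginos and lighter than the other two
right-handed down squarks. For a squark mass ratio of ten, $r=100$, the limiting
rate is only $17\%$ above the bound.

The derivation gives two extensions. First, the relation between
$m^2_{\tilde D}$ and $m^2_{\tilde L}$ entered only through $|S_R|\leq\sd(g)$. For
this it suffices that $m^2_{\tilde D}$ and $(m^2_{\tilde L})^T$ have common
eigenvectors, with squark eigenvalues $d_i\geq x_i+c$ and
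$|d_i-d_j|\leq|x_i-x_j|$. This covers, at leading logarithm, the mixing induced
by one dominant right-handed neutrino below the GUT scale, which splits sleptons
more than squarks \cite{DM}. Second, for $n=3$ eq.~(\ref{var}) contains the
$b\to d$ and $b\to s$ propagators together. Eq.~(\ref{C1bound}) then holds for
the sum $|\tilde C_1^{B_d}|+|\tilde C_1^{B_s}|$, with $\sigma$ determined by
$Br(\tau\to\mu\gamma)+Br(\tau\to e\gamma)$. This sum of rates is unaffected by
any 1--2 misalignment between quarks and leptons, as was exploited in \cite{KPY}.

\section{Implications for $\tau\to\mu\gamma$ and the dimuon asymmetry}

For numerical illustration we take $\alpha_2=0.032$, $\alpha_s=0.08$ and
$|C_{SM}|=9.3\times10^{-11}\,{\rm GeV}^{-2}$, as is appropriate at a few TeV. The
last number is $G_F^2M_W^2|\lambda_t|^2S_0/4\pi^2$, with $|\lambda_t|=0.041$ and
$S_0=2.29$, times a QCD evolution factor of $1.09$. Eq.~(\ref{main}) becomes,
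\be
{\cal B}\geq8.3\times10^{-8}\left(\frac{\tan\beta}{10}\right)^2
\frac{F^2\rho_s^2\sin^2\phi_s^{NP}}{(1+\zeta)^2}
\simeq3.0\times10^{-9}\left(\frac{\tan\beta}{10}\right)^2
\frac{F^2}{(1+\zeta)^2}\left(\frac{\delta a^s_{sl}}{10^{-3}}\right)^2 .
\label{num}
\ee
The prefactor is proportional to $\alpha_s^{-4}$ and carries the usual leading
order scale uncertainty. The first term of $F$ equals one at $|\mu|=M_2$ and
exceeds $0.92$ for $0.5\leq|\mu|/M_2\leq1.7$. The second term is positive and
may always be dropped. For the representative values $k_4=5$ and $k_5=2$,
eq.~(\ref{zetabound}) gives $\zeta\leq1.22\,|\ln(q_1/q_3)|$, which is about
$0.27$ for $q_3/q_1=0.8$.

The inputs of \cite{Parry} imply $\rho_s\geq0.776$ and
$|\sin\phi_s^{NP}|\geq\sin12^{\rm o}$. With these, eq.~(\ref{num}) gives
$2.2\times10^{-9}(\tan\beta/10)^2F^2/(1+\zeta)^2$. The estimate in
eq.~(\ref{old}) therefore extends to all scalar spectra once it is multiplied by
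$F^2/(1+\zeta)^2$. Some dependence on $\mu$ is unavoidable. For decoupled
right-handed sleptons both $F$ and the amplitude in eq.~(\ref{G}) fall as
$1/|\mu|$ at large $|\mu|$, while the box is unchanged. On the other hand, the
weakening of the correlation with heavy scalars found in \cite{DM,DMS} cannot
continue beyond eq.~(\ref{main}).

Read in the other direction, the limits in eq.~(\ref{limits}) give,
\be
|R_s^R|\leq0.71\,\frac{1+\zeta}{F}\,\frac{10}{\tan\beta},\qquad
|\delta a^s_{sl}|\leq3.8\times10^{-3}\,\frac{1+\zeta}{F}\,\frac{10}{\tan\beta}.
\ee
A limit of $2\times10^{-9}$ on $Br(\tau\to\mu\gamma)$ would reduce the first
coefficient to $0.16$. This is weaker than the direct measurement of the phase,
and since the coefficient is optimal no better linear bound exists. Indeed, for
a presently allowed value $|{\rm Im}\,R_s|=0.03$ the minimum rate is only
$7.5\times10^{-11}$ at $\tan\beta=10$, $F=1$ and $\zeta=0$.

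This minimum is nearly reached with TeV scale gauginos. Take the gaugino masses
given above with $M_{1/2}=1$~TeV and $|\mu|=M_2$. Let one maximally mixed squark
have mass squared $30\mg^2\simeq(12\,{\rm TeV})^2$, and decouple all sfermions
except this squark and its slepton partners. The integral in eq.~(\ref{C1}) is
then $0.83$ of its value for a massless gluino, and $xG(x)=0.94\kappa$. This
gives $|R_s^R|=0.030$ and $Br(\tau\to\mu\gamma)=1.0\times10^{-10}$ at
$\tan\beta=10$, a factor of $1.3$ above the bound. We have not imposed the Higgs
mass or other constraints on this example.

\section{Summary}

We have shown that in SUSY SU(5) the radiative lepton decays bound the flavour
changing propagator of the right-handed down squarks at every momentum. The
resulting inequality, eq.~(\ref{main}), relates $\tau\to\mu\gamma$ to the $B_s$
mixing phase and to $a^s_{sl}$. It holds for three generations and to all orders
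in the mass insertions, and it does not depend on the overall SUSY scale except
through running couplings. The tiny limit on $\mu\to e\gamma$ is enough to
prevent it from being evaded by flavour cancellations.

The inequality applies to the leading one-loop amplitudes. Its coefficient is
the best possible when left-handed squark mixing is absent and
$|\mu|\leq\mu_c\simeq1.75M_2$. Outside this range it remains valid, but we do not
claim that it is optimal. A Tevatron-sized phase would have required a rate of
order $10^{-9}$ or more at $\tan\beta=10$ and $|\mu|\sim M_2$. A phase of the
size allowed today requires only a rate of order $10^{-10}$, and there are
spectra for which the rate is this small.

\begin{thebibliography}{99}

\bibitem{D0} V.~M.~Abazov {\it et al.} [D0 Collaboration], arXiv:1005.2757.

\bibitem{LHCb} R.~Aaij {\it et al.} [LHCb Collaboration], arXiv:2608.14119, and
the world average quoted there.

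\bibitem{Belle} Belle Collaboration, arXiv:2103.12994; see also
Belle II Collaboration, arXiv:2608.23009.

\bibitem{MEG} MEG II Collaboration, arXiv:2504.15711.

\bibitem{Moroi} T.~Moroi, Phys.\ Lett.\ B {\bf 493}, 366 (2000);
D.~Chang, A.~Masiero and H.~Murayama, arXiv:hep-ph/0205111.

\bibitem{Ciuchini} M.~Ciuchini, A.~Masiero, L.~Silvestrini, S.~K.~Vempati and
O.~Vives, arXiv:hep-ph/0307191; M.~Ciuchini {\it et al.}, arXiv:hep-ph/0702144.

\bibitem{ParryZhang} J.~K.~Parry and H.~H.~Zhang, arXiv:0710.5443.

\bibitem{Parry} J.~K.~Parry, arXiv:1006.5331.

\bibitem{DM} B.~Dutta and Y.~Mimura, arXiv:hep-ph/0607147; arXiv:0805.2988.

\bibitem{DMS} B.~Dutta, Y.~Mimura and Y.~Santoso, arXiv:1007.3696.

\bibitem{HS} J.~Hisano and Y.~Shimizu, arXiv:0805.3327.

\bibitem{KPY} P.~Ko, J.-h.~Park and M.~Yamaguchi, arXiv:0809.2784;
J.-h.~Park and M.~Yamaguchi, arXiv:0809.3004.

\bibitem{Jager} S.~J\"ager, arXiv:hep-ph/0505243;
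J.~Girrbach {\it et al.}, arXiv:1101.6047.

\bibitem{GNR} G.~F.~Giudice, M.~Nardecchia and A.~Romanino, arXiv:0812.3610.

\bibitem{MEN} C.~Mir\'o, M.~Escudero and M.~Nebot, arXiv:2410.13936.

\bibitem{penguin} B.~Dutta and Y.~Mimura, arXiv:0902.0016.

\bibitem{GGMS} F.~Gabbiani, E.~Gabrielli, A.~Masiero and L.~Silvestrini,
Nucl.\ Phys.\ B {\bf 477}, 321 (1996), arXiv:hep-ph/9604387.

\bibitem{HMTY} J.~Hisano, T.~Moroi, K.~Tobe and M.~Yamaguchi,
arXiv:hep-ph/9510309.

\bibitem{FET} A.~Dedes, M.~Paraskevas, J.~Rosiek, K.~Suxho and K.~Tamvakis,
arXiv:1504.00960.

\bibitem{Cho} G.-C.~Cho, K.~Hagiwara, Y.~Matsumoto and D.~Nomura,
arXiv:1104.1769.

\bibitem{MS} I.~Masina and C.~A.~Savoy, arXiv:hep-ph/0211283.

\bibitem{Ando} T.~Ando, Math.\ Z.\ {\bf 197}, 403 (1988).

\end{thebibliography}

\end{document}
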